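\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf A nonlocal multi-phase system\\ with an open set of nonconvergent solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we study the long-time behaviour of a thermodynamically consistent nonlocal model for nonisothermal multi-phase transitions. We prove that convergence to equilibrium can fail for an \emph{open} set of initial data. This happens already for three phases in a disc, with a polynomial free energy on the Gibbs triangle and a polynomial interaction kernel. The temperature stabilizes and the total entropy production is finite, but the phase pattern makes infinitely many turns. Its angle grows like $\log t$, and its $\omega$-limit set is a circle of equilibria. We also prove that, for polynomial data and any number of phases, every solution converges if the local part of the free energy is uniformly convex.

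\medskip
\noindent{\bf Key words:} Phase transitions, nonlocal models, obstacle potential, long-time behaviour, nonconvergence

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35B40, 34G25, 45K05, 80A22

\section{Introduction}

We consider a mixture of several phases that fills a bounded container $\Omega\subset\RR^N$ and exchanges heat with a reservoir at temperature $1$. The unknowns are the absolute temperature $\theta>0$ and an order parameter $\chi$ with values in a convex polytope $K\subset\RR^d$, typically the Gibbs simplex of $d+1$ phases. They obey the system
\begin{align}
&\theta_t+(\lambda(\chi))_t+b[\chi]\cdot\chi_t-k\Delta\theta=0 &&\text{in }\Omega\times(0,\infty),\label{eq1}\\
&\mu(\theta)\chi_t+\lambda'(\chi)+\theta\sigma'(\chi)+b[\chi]+\partial I_K(\chi)\ni0&&\text{in }\Omega\times(0,\infty),\label{eq2}\\
&k\nabla\theta\cdot{\bf n}+\gamma(\theta-1)=0&&\text{on }\partial\Omega\times(0,\infty),\label{bou}\\
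&\theta(\cdot,0)=\theta_0,\quad\chi(\cdot,0)=\chi_0&&\text{in }\Omega.\label{ini}
\end{align}
Here $I_K$ is the indicator function of $K$, the functions $\lambda$ and $-\sigma$ are the configurational energy and entropy, $\mu$ is a kinetic coefficient, and
\[
b[\chi](x)=\io\kappa(x,x')(\chi(x)-\chi(x'))\dd x'
\]
accounts for long range interactions. This is the model of Colli, Krej\v{c}\'{\i}, Rocca and Sprekels \cite{ckrs} with an obstacle potential, a quadratic interaction, unit specific heat and constant conductivity. Set
\[
\F(\chi)=\io(\lambda+\sigma)(\chi)\dd x+\frac14\io\io\kappa(x,x')|\chi(x)-\chi(x')|^2\dd x\dd x'
\]
and $\LL=\F(\chi)+\io(\theta-1-\log\theta)\dd x$. Testing \eqref{eq1} by $1-1/\theta$ and using \eqref{eq2}, one obtains
\begin{equation}\label{lyap}
\frac{\dd\LL}{\dd t}=-\io\Big(k\frac{|\nabla\theta|^2}{\theta^2}+\frac{\mu(\theta)}{\theta}|\chi_t|^2\Big)\dd x-\gamma\int_{\partial\Omega}\frac{(\theta-1)^2}{\theta}\dd A .
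\end{equation}
The total entropy production is therefore finite, and the evolution slows down. The question is whether it comes to rest, that is, whether $\chi(t)$ has a limit as $t\to\infty$.

For thermodynamically consistent two-phase models, the large-time behaviour was studied in \cite{sz,ks1,ks2}. The typical conclusion is that $\nabla\theta$ and $\chi_t$ vanish asymptotically. Convergence to a single equilibrium was proved for nonlocal Caginalp systems in \cite{fip,gps} by means of a {\L}ojasiewicz--Simon inequality, which needs an analytic potential with convex local part. Grasselli and Schimperna \cite{gs} point to the extension of the long-time theory to thermodynamically consistent systems as a challenge. Without convexity, the equilibria can be discontinuous and form a noncompact set \cite{bc}. The question whether every orbit converges in this regime was raised, for the scalar isothermal equation, in \cite{ghhmv}. For a related scalar equation with a mass constraint, convergence results are given in \cite{hmnw}, while Park and Pego \cite{pp} constructed solutions that drift forever along a curve of equilibria. Their examples rely on particles that are tuned to remain near an unstable state, and they show that this nonconvergence is unstable. One could thus still expect convergence for \emph{generic} data, in the spirit of Hirsch's theorem for order preserving semiflows with compact orbits \cite{hirsch}.

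The main result of this paper is that this expectation is false for multi-phase systems. For three phases and polynomial constitutive functions, we find an open set of initial data whose solutions all rotate forever (Theorem~\ref{thnon}). To our knowledge, no stable failure of convergence was known for phase-field systems with polynomial data. We complement it with a convergence theorem that allows for the obstacle potential and any number of phases (Theorem~\ref{thconv}). It shows that, within the polynomial class, the failure is due to the loss of local convexity.

Let us describe the mechanism informally. A solid core is surrounded by a liquid made of two miscible phases. The composition of the liquid carries a stable pattern, which can be turned freely about the centre. The solid melts at the one point of its boundary where the first liquid phase is most favoured, so the pattern acts like the tool of a lathe. The melt then relaxes to a composition rich in the \emph{second} liquid phase. For this reason the uncut solid ahead of the tool pulls the pattern forward. Each layer that melts lets the tool cut a little deeper, and so there is always a new, thinner layer ahead. Irregularities of the initial interface are cut away during the first turn, which is why the data need no tuning.

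The paper is organized as follows. Section~\ref{main} contains the assumptions and the results. In Section~\ref{incl} we collect basic bounds and describe the motion of a single particle. Theorem~\ref{thnon} is proved in Section~\ref{non}, and Theorem~\ref{thconv} in Section~\ref{conv}.

\section{Main results}\label{main}

We write $\|\cdot\|_p$ for the norm of $L^p$ and work under the following assumptions.

\begin{hypo}[General setting]\label{hyp1}\
\begin{itemize}
\item[\rm(i)] $\Omega$ is a bounded, connected, open, semialgebraic set with smooth boundary, and $K$ is a compact convex polytope;
\item[\rm(ii)] $\lambda$, $\sigma$ and $\kappa$ are polynomials, and $\kappa(x,x')=\kappa(x',x)$;
\item[\rm(iii)] $k,\gamma>0$, and $\mu$ is locally Lipschitz continuous on $[0,\infty)$ with $\mu(\theta)\ge\mu_0(1+\theta)$ for some $\mu_0>0$;
\item[\rm(iv)] $\theta_0\in C(\overline\Omega)$ is positive, and $\chi_0:\Omega\to K$ is measurable.
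\end{itemize}
\end{hypo}

A \emph{solution} is a pair $(\theta,\chi)$ satisfying \eqref{ini} such that $\theta$ is positive and continuous on $\overline\Omega\times[0,\infty)$ and solves \eqref{eq1}, \eqref{bou} weakly, $\chi$ is measurable, and for every $x$ the function $\chi(x,\cdot)$ is locally absolutely continuous and satisfies \eqref{eq2} a.e. Solutions exist by Proposition~\ref{basic}. Our results apply to every solution, so uniqueness is not needed.

We now specify the three-phase model, using polar coordinates $x=re^{i\phi}$.

\begin{hypo}[Three phases]\label{hyp2}
Let $\Omega$ be the unit disc in $\RR^2$, let $\chi=(u,v)$, and let $K=\{|v|\le u\le1\}$. Given $R\in(0,1/10]$ and $\ell\in\RR$, set
\[
\A=\{R<r<1\},\qquad\alpha=1-R^2,\qquad f(w)=\tfrac12w^2+\tfrac14w^4,\qquad g=(f')^{-1},
\]
and assume that
\begin{itemize}
\item[\rm(i)] $\kappa(x,x')=\frac1\pi(R+\kappa_1\,x\cdot x')$, where $\kappa_1=\frac\pi4\big(\int_\A g(x_1/4)\,x_1\dd x\big)^{-1}$;
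\item[\rm(ii)] $\sigma(\chi)=-\ell u$ and $\lambda(\chi)=W(\chi)+\ell u-\frac R2|\chi|^2$, where
\[
W(u,v)=\big(1+\tfrac R4+R\alpha\big)u-10u^2+f\big(v+\tfrac u2\big)-\big(1+\tfrac{R\alpha}2-u\big)v .
\]
\end{itemize}
\end{hypo}

One has $4<\kappa_1<5$. The set $K$ is the Gibbs triangle in the coordinates $u=\chi_1+\chi_2$, $v=\chi_1-\chi_2$. We call a point of $\Omega$ \emph{solid} if $\chi=(0,0)$ there, and \emph{liquid} if $u=1$. For $\psi\in\RR$ put
\[
w_\psi=g\big(\tfrac14r\cos(\phi-\psi)\big),\qquad
\chi^\psi=\begin{cases}(0,0)&\text{if }r\le R,\\(1,\,w_\psi-\frac12)&\text{if }r>R.\end{cases}
\]
We shall see that the pairs $(1,\chi^\psi)$ form a circle of stationary solutions.

\begin{theorem}[Nonconvergence]\label{thnon}
There exist $R\in(0,1/10]$ and $\beta>0$ with the following property. Let Hypotheses~\ref{hyp1} and \ref{hyp2} hold, with arbitrary $\ell$, $k$, $\gamma$, $\mu$. Then there is an open set $\mathcal U\subset C(\overline\Omega)\times L^\infty(\Omega;K)$, containing $C^\infty$ pairs, such that every solution with $(\theta_0,\chi_0)\in\mathcal U$ satisfies
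\begin{equation}\label{rot}
\|\theta(t)-1\|_\infty+\|\chi(t)-\chi^{\psi(t)}\|_1=O(1/t),\qquad\psi(t)=\frac1\beta\log t+O(1)
\end{equation}
as $t\to\infty$, for some continuous increasing function $\psi$. In particular, $\chi(t)$ has no limit, not even a weak one. Its $\omega$-limit set in $L^p(\Omega;\RR^2)$, $1\le p<\infty$, is the whole circle $\{\chi^\psi:\psi\in\RR\}$.
\end{theorem}

\begin{remark}
No symmetry is imposed on the data, and $\mathcal U$ contains data with values in the interior of $K$. The temperature of these solutions stays in $[1/2,2]$. They therefore also solve the system of \cite{ckrs} for any specific heat that equals $1$ in this range, including those that vanish at $\theta=0$ as required there.
\end{remark}

In the opposite direction, we have the following result.

\begin{hypo}[Local convexity]\label{hyp3}
The function
\[
V(x,\xi)=\lambda(\xi)+\sigma(\xi)+\frac{|\xi|^2}2\io\kappa(x,x')\dd x'
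\]
is strongly convex in $\xi\in K$, uniformly in $x\in\Omega$.
\end{hypo}

\begin{theorem}[Convergence]\label{thconv}
Let Hypotheses~\ref{hyp1} and \ref{hyp3} hold. Then every solution satisfies $\int_0^\infty\|\chi_t\|_2\dd t<\infty$. As $t\to\infty$, $\theta(t)\to1$ uniformly and $\chi(t)\to\chi_\infty$ in $L^2(\Omega;\RR^d)$, where $(1,\chi_\infty)$ is a stationary solution.
\end{theorem}

\section{A differential inclusion}\label{incl}

\paragraph{Existence and basic bounds.}
Let $P_t$ be the semigroup generated by $k\Delta$ with the boundary condition $k\nabla\vartheta\cdot{\bf n}+\gamma\vartheta=0$. We use the standard estimates
\begin{equation}\label{heat}
\|P_t\vartheta\|_\infty+t^{1/2}\|\nabla P_t\vartheta\|_\infty\le Ct^{-N/(2q)}e^{-ct}\|\vartheta\|_q,\qquad1<q\le\infty .
\end{equation}

\begin{prop}\label{basic}
Under Hypothesis~\ref{hyp1} a solution exists. Every solution satisfies $|\chi_t|\le C$ and $0<c\le\theta\le C$ for all times, and
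\begin{equation}\label{diss}
-\LL'\ge c\big(\|\chi_t\|_2^2+\|\theta-1\|_2^2\big).
\end{equation}
The bounds on $\chi_t$ and on the heat source $S=\theta_t-k\Delta\theta$ do not depend on the initial data.
\end{prop}

\begin{proof}
Since $\partial I_K(\chi)$ is a cone, \eqref{eq2} has the form $\chi_t+\partial I_K(\chi)\ni q$, where $q$ is Lipschitz continuous in $\chi$ and bounded independently of $\theta\ge0$. For such inclusions, $|\chi_t|\le|q|$ and $q-\chi_t$ is orthogonal to $\chi_t$, see \cite{brezis}. Hence
\begin{equation}\label{S}
S=-(\lambda'(\chi)+b[\chi])\cdot\chi_t=\mu(\theta)|\chi_t|^2+\theta\sigma'(\chi)\cdot\chi_t
\end{equation}
is bounded, and $S\ge-C\theta$.

Given a continuous $\bar\theta$ on $\overline\Omega\times[0,T]$, solve \eqref{eq2} with $\bar\theta^+$ in place of $\theta$. The solution depends continuously on $\bar\theta$ in the uniform norm, so the first expression in \eqref{S} depends continuously on $\bar\theta$ in the weak-star topology. Schauder's theorem applied to the heat equation gives a fixed point. Let $z>0$ solve $-k\Delta z+Cz=0$ with the boundary condition \eqref{bou}. For small $c\in(0,1]$ the function $cz$ is a subsolution below $\theta_0$, so $\theta\ge cz$. The solution can thus be continued for all times. The upper bound follows from \eqref{heat}, and \eqref{diss} from \eqref{lyap} and Poincar\'e's inequality.
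\end{proof}

\paragraph{Motion of a single particle.}
Let Hypothesis~\ref{hyp2} hold. We put $\vartheta=\theta-1$, $w=v+u/2$, $\J y(x)=\io\kappa(x,x')y(x')\dd x'$, and
\begin{equation}\label{fields}
h_u=\J u-R\alpha+\ell\vartheta,\qquad h_v=\J v+\tfrac12R\alpha,\qquad H=h_u+h_v-\tfrac14R .
\end{equation}
Since $b[\chi]=R\chi-\J\chi$, the inclusion \eqref{eq2} reads $\mu\chi_t+\partial I_K(\chi)\ni F=(F_u,F_v)$, where
\[
F_u=-1-\tfrac14R+h_u+20u-\tfrac12f'(w)-v,\qquad F_v=1+h_v-u-f'(w).
\]
On $K$ we have $|f'(w)|\le5u$. If $|h_u|,|h_v|\le1/3$, it follows that
\begin{equation}\label{forces}
H+10u\le F_u+F_v\le H+30u,\qquad F_u-F_v\le-1+30u,
\end{equation}
and that $F_u\ge1$ for $u\ge1/2$.

\begin{lemma}\label{part}
Fix $x\in\Omega$ and a time interval on which $|h_u|,|h_v|\le1/3$ and $1/2\le\mu\le2$ at $x$.
\begin{itemize}
\item[\rm(a)] A liquid point remains liquid, and then $\mu w_t=-f'(w)+h_v$.
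\item[\rm(b)] A solid point remains solid as long as $H\le0$. If $H\le-h$ with $0<h\le1$, a point with $|\chi|\le h/60$ becomes solid within time $6|\chi|/h$.
\item[\rm(c)] If $H\ge h>0$, the point becomes liquid within time $C(1+|\log h|)$. If $H\ge-1/20$, a point with $u+v\ge1/50$ becomes liquid within time $C$.
\item[\rm(d)] If the point is initially solid, then, as long as $u+v<1/50$, we have $v=u$ and
\[
2\mu u_t+\partial I_{[0,\infty)}(u)\ni H+p(u),
\]
where $p(u)=18u-\frac32f'(\frac32u)$ satisfies $p'\ge15$ in this range.
\end{itemize}
\end{lemma}

\begin{proof}
For given $h_u$, $h_v$, $\mu$, solutions of the inclusion are unique. The equation in (a) leaves the interval $-1/2\le w\le3/2$ invariant. As $F_u>0$, it defines together with $u=1$ a solution of the inclusion, which proves (a). The same argument proves (d), because $F_u-F_v\le0$ for $u\le1/30$, and also the first claim of (b). Under the assumptions of the second claim, testing by $\chi$ gives
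\[
\mu|\chi||\chi|_t\le\tfrac12(F_u+F_v)(u+v)+\tfrac12(F_u-F_v)(u-v)\le(-h+30u)u\le-\tfrac h3|\chi| .
\]
Finally, for $u<1$ the normal cone is contained in the cone spanned by $(-1,1)$ and $(-1,-1)$. Hence $\mu(u+v)_t\ge F_u+F_v\ge H+5(u+v)$. Since $u+v\le2$, this gives (c).
\end{proof}

\section{Nonconvergence}\label{non}

In this section we prove Theorem~\ref{thnon}. After rescaling time, we may assume that $\mu(1)=1$.

\subsection{The circle of equilibria}

Functions on $\A$ are extended by zero, and $(y,y')=\frac1\pi\int_\A yy'\dd x$. By the choice of $\kappa_1$,
\begin{equation}\label{eqw}
f'(w_\psi)=\J w_\psi=\tfrac14r\cos(\phi-\psi)\quad\text{in }\A .
\end{equation}
For $(\theta,\chi)=(1,\chi^\psi)$ we thus have $h_u=0$, $h_v=\frac14r\cos(\phi-\psi)$, and $H\le0$ for $r\le R$. By Lemma~\ref{part}(a),(b), this pair is stationary.

Let $\omega_\psi=\partial_\psi w_\psi$, let $\Pi_\psi$ be the orthogonal projection onto $\omega_\psi^\perp$ in $L^2(\A)$, and let $L_\psi=f''(w_\psi)-\J$. Differentiating \eqref{eqw}, we get
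\begin{equation}\label{om}
L_\psi\omega_\psi=0,\qquad\J\omega_\psi=\tfrac14r\sin(\phi-\psi).
\end{equation}

\begin{lemma}\label{gap}
We have $L_\psi\ge c_0>0$ on $\omega_\psi^\perp$, with $c_0$ independent of $R$. Moreover, $\|e^{-tL_\psi}\Pi_\psi y\|_\infty\le Ce^{-ct}\|y\|_\infty$.
\end{lemma}

\begin{proof}
Let $\psi=0$. The operator $L_0$ preserves parity in $x_1$ and in $x_2$, and $f''\ge1$. So $L_0\ge1-R$ on functions that are even in both variables or odd in both. Let $y$ be odd in $x_1$ and even in $x_2$, and put $z=x_1/4$. Since $g'(z)=1/f''(w_0)$, the Cauchy--Schwarz inequality gives
\[
(\J y,y)=\kappa_1(y,x_1)^2\le\frac{\int_\A g'(z)z^2\dd x}{\int_\A g(z)z\dd x}\,(f''(w_0)y,y).
\]
The quotient is less than $1$, uniformly for $R\in[0,1/10]$, because $g$ is odd and strictly concave on $(0,\infty)$. In the last parity class, $L_0\ge1$ on a subspace of codimension one. The eigenvalue $0$, with eigenfunction $\omega_0$, is therefore the only spectrum below $1$ in this class. This proves the first claim and exponential decay in $L^2$. Decay in $L^\infty$ follows from Duhamel's formula, since $f''\ge1$ and $\J$ maps $L^2$ to $L^\infty$.
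\end{proof}

The response of the liquid to a thin layer of solid is described by two kernels. For $\tau\in[0,2\pi]$, set $\nu(\tau)=\frac12-g(\frac14R\cos\tau)$ and $j_\tau(x)=\pi\kappa(x,Re^{i\tau})$, and define
\begin{align*}
\Lambda(\tau)&=\frac{4R}\pi\Big[(1-\nu(\tau))(R+\kappa_1R^2\cos\tau)-\nu(\tau)\,(j_0,L_0^{-1}\Pi_0j_\tau)\Big],\\
\Gamma(\tau)&=\frac{R^2\,\nu(\tau)\sin\tau}{4\pi(\omega_0,\omega_0)}.
\end{align*}
Since $\nu=\frac12+O(R)$ and $j_\tau=O(R)$, Lemma~\ref{gap} yields $\Lambda=\frac2\pi R^2(1+O(R))$. We fix $R$ so small that $\Lambda>0$ and $\int_0^{2\pi}\Lambda\le1/4$, and define $\beta$ by
\begin{equation}\label{beta}
\int_0^{2\pi}\Lambda(\tau)e^{\beta(2\pi-\tau)}\dd\tau=1 .
\end{equation}
Then $e^{2\pi\beta}\ge4$. As $\Gamma(2\pi-\tau)=-\Gamma(\tau)$ and $\Gamma>0$ on $(0,\pi)$, we also have
\begin{equation}\label{G0}
\Gamma_0:=\int_0^{2\pi}\Gamma(\tau)e^{\beta(2\pi-\tau)}\dd\tau=\int_0^\pi\Gamma(\tau)\big(e^{\beta(2\pi-\tau)}-e^{\beta\tau}\big)\dd\tau>0 .
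\end{equation}
Finally, we fix $\varepsilon\in(0,1/4]$ such that $\varepsilon\int_0^{2\pi}|\Gamma(\tau)|e^{\beta(2\pi-\tau)}\dd\tau\le\Gamma_0/4$.

\subsection{Prepared data}

From now on $\delta_0>0$ is a small parameter. The constants $C$, $c$, and those implied by $O(\cdot)$, do not depend on $\delta_0$ or on time. All inequalities between powers of $\delta$ are asserted for $\delta_0$ small enough. For $s\ge-2\pi$ we put
\[
\delta_s=\delta_0e^{-\beta s},\qquad z_\pm(s)=\delta_s\pm\big(\varepsilon\delta_s-\delta_s^{9/8}\big),\qquad r_\pm(s)=R+z_\pm(s)\pm\delta_s^{6/5}.
\]
With $\phi\in[0,2\pi)$, let
\[
\R_0=\{0<r-R<\delta_{\phi-2\pi}\},\qquad y_0=L_0^{-1}\Pi_0\J(\nu(\phi)1_{\R_0}).
\]
The function $y_0$ is smooth on $\overline\A$ and of size $O(\delta_0)$. Let $\Sigma_0$ be the union of the two sets
\[
\{|r-R-\delta_{\phi-2\pi}|\le\delta_0^{7/5}\},\qquad
\{\dist(\phi,2\pi\ZZ)<\delta_0^{2/5},\ \tfrac12\delta_0\le r-R\le2\delta_{-2\pi}\}.
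\]
Its measure is $O(\delta_0^{7/5})$. We call the data \emph{prepared} if $\|\theta_0-1\|_\infty\le\delta_0^{7/5}$ and, outside $\Sigma_0$,
\begin{equation}\label{prep}
\begin{aligned}
&\chi_0=(0,0)&&\text{if }r<R+\delta_{\phi-2\pi},\\
&u_0=1,\quad|v_0+\tfrac12-w_0-y_0|\le\delta_0^{7/5}&&\text{otherwise}.
\end{aligned}
\end{equation}
Here and below $w_0$ means $w_\psi$ with $\psi=0$. Nothing is required on $\Sigma_0$.

Consider a solution with prepared data. We compare it with a fictitious liquid that fills all of $\A$:
\[
\mu(\theta)\tilde w_t=-f'(\tilde w)+h_v,\qquad\tilde w(0)=w_0+y_0,\qquad e=(e_u,e_v)=\chi-1_\A\,(1,\tilde w-\tfrac12).
\]
By Lemma~\ref{part}(a), $|w-\tilde w|$ decays exponentially at liquid points. As long as $\tilde w$ stays close to the circle $\{w_\psi\}$, the implicit function theorem gives the usual decomposition
\[
\tilde w=w_{\psi(t)}+y(t),\qquad(y,\omega_\psi)=0,\qquad\psi\in C^1,\quad\psi(0)=0 .
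\]
We abbreviate $\delta=\delta_{\psi(t)}$. From \eqref{fields} we obtain $h_u=\J e_u+\ell\vartheta$, $h_v=\J\tilde w+\J e_v$, and
\begin{equation}\label{H}
H=\tfrac14(r\cos(\phi-\psi)-R)+\J(y+e_u+e_v)+\ell\vartheta .
\end{equation}
The number
\[
Z(t)=-4\,\J(y+e_u+e_v)(Re^{i\psi})
\]
measures how far outside the circle $r=R$ the solid loses its stability. Our aim is to prove that, for all times,
\begin{align}
&\|y\|_\infty+\|e\|_1\le\delta^{9/10},&&\|\vartheta\|_\infty\le\delta^{5/4},\label{B1}\\
&z_-(\psi)\le Z\le z_+(\psi),&&\tfrac12\Gamma_0\delta\le\psi'\le2\Gamma_0\delta .\label{B2}
\end{align}

\begin{lemma}\label{resp}
At any time at which \eqref{B1} holds, we have $\tilde w_t=O(\delta^{9/10})$ and
\begin{equation}\label{mod}
\psi'\omega_\psi+y_t=-L_\psi y+\J e_v+O(\delta^{9/5})\quad\text{in }L^\infty(\A).
\end{equation}
Suppose in addition that, for some set $\R\subset\{0<r-R<C\delta\}$,
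\begin{align}
e&=(-1,\nu(\phi-\psi))\,1_\R+O(\delta^{7/5})&&\text{in }L^1,\label{erep}\\
y&=L_\psi^{-1}\Pi_\psi\J(\nu(\phi-\psi)1_\R)+O(\delta^{7/5})&&\text{in }L^\infty.\label{yrep}
\end{align}
Let $\varrho(\tau)$ be the length of the intersection of $\R$ with the ray $\phi=\psi+\tau$. Then
\begin{equation}\label{ren}
Z=\int_0^{2\pi}\Lambda\varrho\dd\tau+O(\delta^{7/5}),\qquad\psi'=\int_0^{2\pi}\Gamma\varrho\dd\tau+O(\delta^{7/5}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqw}, $\mu(\theta)\tilde w_t=-L_\psi y+\J e_v+O(\|y\|_\infty^2)$. Since $\mu(\theta)=1+O(\delta^{5/4})$, the first two claims follow. For the others, rotate the coordinates so that $\psi=0$ at the given time. For bounded $a$,
\[
\J(a(\phi)1_\R)=\frac R\pi\int_0^{2\pi}a(\tau)\varrho(\tau)\,j_\tau\dd\tau+O(\delta^2).
\]
Insert this and \eqref{erep}, \eqref{yrep} into the definition of $Z$, and note that $\J y(R)=(j_0,y)$. This gives the first formula in \eqref{ren}. Next, test \eqref{mod} by $\omega_\psi$. Since $(y_t,\omega_\psi)=-\psi'(y,\partial_\psi\omega_\psi)$, we find
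\[
\psi'\big((\omega_0,\omega_0)+O(\delta^{9/10})\big)=(\J e_v,\omega_0)+O(\delta^{9/5}).
\]
By \eqref{om}, $(j_\tau,\omega_0)=\frac14R\sin\tau$, and the second formula follows.
\end{proof}

At $t=0$ the lemma applies with $\R=\R_0$ and $\varrho(\tau)=\delta_0e^{\beta(2\pi-\tau)}$. By \eqref{beta} and \eqref{G0},
\[
Z(0)=\delta_0+O(\delta_0^{7/5}),\qquad\psi'(0)=\Gamma_0\delta_0+O(\delta_0^{7/5}).
\]
So \eqref{B1}--\eqref{B2} hold strictly at $t=0$.

\subsection{A priori estimates}

We assume that \eqref{B1}--\eqref{B2} hold on $[0,t^*]$ and show that they hold strictly there. All times in this subsection belong to $[0,t^*]$. Lemma~\ref{part} applies at every point. Since $\psi$ is increasing, we may use it as a clock. The scale $\delta$ varies slowly:
\begin{equation}\label{slow}
\delta_{\psi(t')}\le\delta_{\psi(t)}\exp\big(2\beta\Gamma_0\delta_0(t-t')\big)\quad\text{for }t'\le t .
\end{equation}

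\paragraph{Estimate for $H$.}
The middle term in \eqref{H} is an affine function of $x$ with coefficients $O(\delta^{9/10})$. Hence
\begin{equation}\label{H2}
H=a\big(r\cos(\phi-\tilde\psi)-R-\tilde Z\big)+\ell\vartheta,
\end{equation}
where $a=\frac14+O(\delta^{9/10})$, $\tilde\psi=\psi+O(\delta^{9/10})$ and $\tilde Z=Z+O(\delta^{9/5})$ depend only on $t$. We draw three conclusions. In the last two, $s\in\phi+2\pi\ZZ$ is one of the angles at which the pattern passes the ray of $x$.

\begin{itemize}
\item[(H1)] \emph{$H<0$ if $r\le R+\delta^{9/10}$ and $\dist(\phi-\psi,2\pi\ZZ)\ge\delta^{3/7}$.}

Indeed, $r\cos(\phi-\tilde\psi)\le(R+\delta^{9/10})(1-c\delta^{6/7})<R$, and $\tilde Z\ge\delta/2$.

\item[(H2)] \emph{If $s\ge-2\pi$ and $r\le r_-(s)$, then $H<0$ as long as $\psi\le s+2\pi-2\delta_{s+2\pi}^{3/7}$.}

We have $H\le a(r-R-z_-(\psi)+C\delta^{5/4})$, and $z_-(\psi)-C\delta^{5/4}$ decreases with $\psi$. For $\psi\le s+\delta_s^{2/5}$ it is therefore at least $z_-(s)-C'\delta_s^{5/4}>r-R$. For the remaining values of $\psi$, (H1) applies.

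\item[(H3)] \emph{If $s\ge0$ and $r\ge r_+(s)$, then $x$ is liquid once $\psi\ge s+\delta_s^{2/3}$.}

For $s\le\psi\le s+\delta_s^{2/3}$ we have $H\ge a(\delta_s^{6/5}-C\delta_s^{5/4})\ge c\delta_s^{6/5}$. This lasts for a time at least $c\delta_s^{-1/3}$, so Lemma~\ref{part}(c) applies.
\end{itemize}

By (H2), the points with $r\le R$ are always solid. Put $C_*=3e^{(4\pi+1)\beta}$ and consider a point with $r\ge R+C_*\delta$. If $\psi\le2\pi+1$, it lies outside $\Sigma_0$ and was liquid at $t=0$. Otherwise, by (H3), it was already liquid when the angle was $\psi-1/2$. In both cases $|w-\tilde w|\le C\delta^{7/5}$ there, and so $S=\mu w_t^2=O(\delta^{9/5})$ by \eqref{S}. At solid points $S=0$. Thus $\|S\|_3\le C\delta^{1/3}$, and \eqref{heat}, \eqref{slow} give
\begin{equation}\label{grad}
\|\nabla\vartheta\|_\infty\le C\delta^{1/3}\quad\text{for }t\ge1 .
\end{equation}

\paragraph{Estimate for the undecided points.}
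Fix $s\ge\delta_0^{2/5}$ and consider the points of the ray $\phi\equiv s$ with $R<r<r_+(s)$. Since $e^{2\pi\beta}\ge4$ and $\varepsilon\le1/4$, we have $r_+(s)<r_-(s-2\pi)$. Also, $r_+(s)<R+\delta_0/2$ if $s>2\pi-\delta_0^{2/5}$. Hence these points lie outside $\Sigma_0$ and are initially solid. By (H2) they are still solid when $\psi=s-2\delta_s^{3/7}$, which happens at a time $t\ge1$. From then until $\psi=s+\frac12\delta_s^{2/5}$, we have $H\ge-1/20$ at these points. Let $J$ be the time interval on which
\[
s+2\delta_s^{3/7}\le\psi\le s+\tfrac14\delta_s^{2/5}.
\]
Its length is at least $c\delta_s^{-3/5}$. There are three possibilities.
\begin{enumerate}
\item The sum $u+v$ reaches $1/50$ before the end of $J$. By Lemma~\ref{part}(c), the point is then liquid once $\psi\ge s+\frac12\delta_s^{2/5}$.
\item The point is solid at some time in $J$. By (H1), it then remains solid until $\psi=s+2\pi-2\delta_{s+2\pi}^{3/7}$.
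\item Neither occurs. We then call the point \emph{undecided} at $s$.
\end{enumerate}

Let $r_1<r_2$ be the radii of two undecided points, and $u_1$, $u_2$ the corresponding values of $u$. By Lemma~\ref{part}(d), up to the end of $J$ they solve
\[
(u_i)_t+\partial I_{[0,\infty)}(u_i)\ni G(r_i,t,u_i),\qquad G=\frac{H+p(u)}{2\mu(\theta)},
\]
starting from $0$, and they are positive on $J$. During the passage, \eqref{H2} and \eqref{grad} show that $\partial_rG\ge c$, while $\partial_uG\ge c$. Hence $u_2\ge u_1$, and on $J$
\[
(u_2-u_1)_t\ge c(u_2-u_1)+c(r_2-r_1).
\]
It follows that $1\ge(r_2-r_1)(e^{c|J|}-1)$. \emph{The undecided points at $s$ thus lie in an interval of length at most $\delta_s^2$.}

\paragraph{Estimate for $e$.}
Fix $t$, and write $\psi=\psi(t)$. For each ray, let $s\in(\psi-2\pi,\psi]$ be its last passage. Let $\Sigma(t)$ consist of
\begin{itemize}
\item the contact zone $\{0<r-R<C_*\delta,\ \dist(\phi-\psi,2\pi\ZZ)\le\delta^{2/5}\}$;
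\item the points outside this zone that were undecided at their last passage;
\item the set $\Sigma_0$, if $\psi\le2\pi+1$.
\end{itemize}
Then $|\Sigma(t)|\le C\delta^{7/5}$. We claim the following.

\emph{Every $x\notin\Sigma(t)$ is either solid throughout or liquid throughout the time interval $[t-\delta^{-1/2},t]\cap[0,\infty)$. It is solid if $r\le r_-(s)$, and liquid if $r\ge r_+(s)$.}

On this interval the angle changes by $O(\delta^{1/2})$, which is small compared with $\delta^{2/5}$. The claim is known for $r\le R$ and for $r\ge R+C_*\delta$. The other points lie on rays with $\psi-2\pi+\delta^{2/5}\le s\le\psi-\delta^{2/5}$, and we distinguish three cases.

If $s\ge\delta_0^{2/5}$, the claim follows from (H2), (H3) and the preceding paragraph.

If $0\le s<\delta_0^{2/5}$, then $x\notin\Sigma_0$. So either $r\ge r_+(s)$, and (H3) applies, or $r<R+\delta_0/2<r_-(s)$, and (H2) applies.

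If $s<0$, then again $x\notin\Sigma_0$, and $x$ has kept its initial status \eqref{prep}. This is clear for liquid points. For solid points it follows from (H2) if $r<R+\delta_0/2$. Otherwise $\dist(\phi,2\pi\ZZ)\ge\delta_0^{2/5}$, and (H1) applies on $[0,t]$. The claim is proved.

Let $\R$ be the set of solid points of $\A\setminus\Sigma(t)$ at time $t$. It lies in $\{r-R<C\delta\}$. Put $I=[t-\delta^{-1/4},t]\cap[0,\infty)$. At the liquid points outside $\Sigma(t)$ we have $|w-\tilde w|\le C\delta^{7/5}$ on $I$, by exponential decay if $t\ge\delta^{-1/2}$ and by \eqref{prep} otherwise. On $\R\times I$ we have $e_u=-1$ and
\[
e_v=\tfrac12-\tilde w=\nu(\phi-\psi(t))+O(\delta^{3/4}).
\]
Therefore
\begin{equation}\label{ewin}
e(t')=(-1,\nu(\phi-\psi(t)))\,1_\R+O(\delta^{7/5})\quad\text{in }L^1,\ \text{for all }t'\in I .
\end{equation}
In particular, \eqref{erep} holds and $\|e\|_1\le C\delta$.

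\paragraph{Estimate for $\theta$.}
At time $t$, the source $S$ is bounded on $\Sigma(t)$ and is $O(\delta^{9/5})$ elsewhere. With $q=11/10$ this gives $\|S\|_q\le C\delta^{14/11}$. By \eqref{heat} and \eqref{slow},
\[
\|\vartheta\|_\infty\le C\delta^{14/11}<\delta^{5/4}.
\]

\paragraph{Estimate for $y$.}
Let $L=L_{\psi(t)}$, $\Pi=\Pi_{\psi(t)}$ and $E=\J(\nu(\phi-\psi(t))1_\R)$. On $I$ the angle differs from $\psi(t)$ by $O(\delta^{3/4})$. So \eqref{mod} and \eqref{ewin} yield
\[
(\Pi y)_t=-L\Pi y+\Pi E+O(\delta^{7/5})\quad\text{on }I .
\]
Let $t_1=\min I$. As $y(t)=\Pi y(t)$, Lemma~\ref{gap} gives
\[
\|y(t)-L^{-1}\Pi E\|_\infty\le Ce^{-c(t-t_1)}\|\Pi y(t_1)-L^{-1}\Pi E\|_\infty+C\delta^{7/5}.
\]
If $t_1>0$, the first term on the right is exponentially small. If $t_1=0$, it is $O(\delta^{7/5})$ by the choice of $y_0$, because $\psi(t)=O(\delta^{3/4})$ and $\R$ coincides with $\R_0$ outside $\Sigma(t)$. Hence \eqref{yrep} holds and $\|y\|_\infty\le C\delta$. Both inequalities in \eqref{B1} are thus strict.

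\paragraph{Estimates for $Z$ and $\psi'$.}
We can now use \eqref{ren}. The last passage of the ray $\phi=\psi+\tau$ is $s=\psi+\tau-2\pi$, and $\delta_s=\delta e^{\beta(2\pi-\tau)}$. By the claim above,
\[
z_-(s)\le\varrho(\tau)\le z_+(s),
\]
up to an error of size $O(\delta^{6/5})$ in $L^1(0,2\pi)$. Since $\Lambda>0$, it follows from \eqref{beta} that
\[
|Z-\delta|\le\varepsilon\delta-Q\delta^{9/8}+C\delta^{6/5},\qquad Q:=\int_0^{2\pi}\Lambda(\tau)e^{\frac98\beta(2\pi-\tau)}\dd\tau>1 .
\]
Because $6/5>9/8$, this implies $z_-(\psi)<Z<z_+(\psi)$. In the same way, \eqref{G0} and the choice of $\varepsilon$ give
\[
|\psi'-\Gamma_0\delta|\le\tfrac14\Gamma_0\delta+C\delta^{6/5}.
\]
So the inequalities in \eqref{B2} are strict as well.

\subsection{Conclusion of the proof}

All quantities in \eqref{B1}--\eqref{B2} are continuous in time, and the smallness required of $\delta_0$ does not depend on $t^*$. Hence, for prepared data, these bounds hold for all $t\ge0$. By \eqref{B2},
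\[
\tfrac12\beta\Gamma_0\delta_0\le\frac{\dd}{\dd t}e^{\beta\psi}\le2\beta\Gamma_0\delta_0 .
\]
Thus $\psi=\beta^{-1}\log t+O(1)$ and $\delta=O(1/t)$, where the constants may now depend on $\delta_0$. Since $\|\chi-\chi^\psi\|_1\le\|e\|_1+\|y\|_1\le C\delta$, we obtain \eqref{rot}.

It remains to find an open set of data that evolve into prepared data. The two regions in \eqref{prep}, with $\Sigma_0$ removed, have disjoint closures. As $K$ is convex, there is a $C^\infty$ function $\chi^\sharp:\overline\Omega\to K$ that equals $(0,0)$ on the first and $(1,w_0+y_0-\frac12)$ on the second. We define
\[
\mathcal U=\{\|\theta_0-1\|_\infty<\delta_0^3,\ \|\chi_0-\chi^\sharp\|_\infty<\delta_0^3\}.
\]
After a change on a null set, the second inequality holds at every point. The pair $(1,\chi^\sharp)$ is prepared. By \eqref{H2}, its field $H$ is at most $-c\delta_0$ on the first region, since there either $r<R+\delta_0/2$ or $r\cos(\phi-\tilde\psi)<R$.

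Take a solution with data in $\mathcal U$, and let $t_0=\delta_0^{3/2}$. By Proposition~\ref{basic}, on $[0,t_0]$ it stays within $C\delta_0^{3/2}$ of $(1,\chi^\sharp)$ in the uniform norm. So $H\le-c\delta_0/2$ on the first region. By Lemma~\ref{part}(b), its points become solid within time $C\delta_0^2<t_0$. On the second region $|v|<u$ and $F_u\ge1$, so its points become liquid within time $C\delta_0^3$. Hence $(\theta(t_0),\chi(t_0))$ is prepared, and \eqref{rot} follows.

Finally, $\psi(t)$ is continuous and tends to infinity, so every $\chi^\psi$ is a limit point of $\chi(t)$. Theorem~\ref{thnon} is proved. \qed

\section{Convergence}\label{conv}

In this section we prove Theorem~\ref{thconv}. We follow the {\L}ojasiewicz--Simon strategy and split the energy into a convex local part and a nonlocal part, as in \cite{fip}. The obstacle destroys analyticity, and we replace it by the following two results.

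\begin{itemize}
\item[(A)] The integral of a bounded semialgebraic function over a bounded semialgebraic set is, as a function of parameters, definable in the structure $\RR_{\rm an,exp}$ \cite{clr}. This structure is o-minimal \cite{dmm}.
\item[(B)] Let $\Phi$ be a $C^1$ function on a bounded open set, definable in an o-minimal structure, and let $\Phi_\infty\in\RR$. Then there are $\rho>0$ and an increasing function $\varkappa\in C[0,\rho)\cap C^1(0,\rho)$ such that
\[
\varkappa'(|\Phi-\Phi_\infty|)\,|\nabla\Phi|\ge1\quad\text{wherever }0<|\Phi-\Phi_\infty|<\rho,
\]
see \cite{kurdyka}. One may take $\varkappa$ concave. Indeed, $\varkappa'$ is monotone near $0$ by definability, and if it is nondecreasing, a linear function will do.
\end{itemize}

\paragraph{Reduction to finite dimensions.}
Write $\kappa(x,x')=\sum_{i,j}B_{ij}q_i(x)q_j(x')$, with polynomials $q_i$ and a symmetric matrix $B$. For $m=(m_i)$ with $m_i\in\RR^d$, set
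\[
h_m(x)=\sum_{i,j}B_{ij}q_i(x)m_j,\qquad V^*(x,h)=\max_{\xi\in K}\big(h\cdot\xi-V(x,\xi)\big),
\]
\[
\Phi(m)=\frac12\sum_{i,j}B_{ij}\,m_i\cdot m_j-\io V^*(x,h_m(x))\dd x .
\]
The function $V^*$ is semialgebraic. By Hypothesis~\ref{hyp3} it is $C^1$ in $h$, and its gradient is the unique maximizer. By (A), statement (B) applies to $\Phi$ on every ball.

Along a solution, put $m_i=\io q_i\chi\dd x$, $\tilde\chi=\nabla_hV^*(x,h_m)$ and $D^2=\|\chi_t\|_2^2+\|\theta-1\|_2^2$. The inclusion \eqref{eq2} says that
\[
\eta:=-\mu(\theta)\chi_t-(\theta-1)\sigma'(\chi)\in\nabla_\xi V(x,\chi)-h_m+\partial I_K(\chi),
\]
and $\|\eta\|_2\le CD$ by Proposition~\ref{basic}. Strong convexity gives $|\chi-\tilde\chi|\le C|\eta|$ and
\[
0\le V(x,\chi)+V^*(x,h_m)-h_m\cdot\chi\le\eta\cdot(\chi-\tilde\chi)\le C|\eta|^2 .
\]
The integral of the second expression is $\F(\chi)-\Phi(m)$. Moreover,
\[
\partial_{m_i}\Phi(m)=\sum_jB_{ij}\io q_j(\chi-\tilde\chi)\dd x .
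\]
As $\theta$ is bounded above and away from zero, we conclude that
\begin{equation}\label{red}
|\LL-\Phi(m)|\le C_1D^2,\qquad|\nabla\Phi(m)|\le CD .
\end{equation}

\paragraph{Finite length.}
Let $\Phi_\infty=\lim_{t\to\infty}\LL(t)$ and $E=\LL-\Phi_\infty\ge0$, so that $-E'\ge cD^2$ by \eqref{diss}. If $E$ vanishes at some time, then $D=0$ afterwards. Otherwise, consider times so large that $E<\rho/2$. If $C_1D^2\ge E/2$, then $-(\sqrt E)'\ge cD$. If not, \eqref{red} gives
\[
E/2<|\Phi(m)-\Phi_\infty|<\rho .
\]
Then (B) and concavity yield $\varkappa'(E/2)\ge c/D$, and so $-(\varkappa(E/2))'\ge cD$. In both cases
\[
-\frac{\dd}{\dd t}\big(\sqrt E+\varkappa(E/2)\big)\ge cD .
\]
Hence $\int_0^\infty D\dd t<\infty$, and $\chi(t)$ converges in $L^2$. The source $S$ is bounded and $\int_0^\infty\|S\|_2\dd t<\infty$, so $\theta\to1$ uniformly by \eqref{heat}. Passing to the limit in \eqref{eq2} along a sequence of times on which $D\to0$, we see that the limit is stationary. \qed

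\begin{remark}
The kernel in Hypothesis~\ref{hyp2} is rotation invariant and positive semidefinite, but it changes sign. Our construction uses the rotational symmetry of the problem, the obstacle, and the presence of three phases. We do not know whether an open set of nonconvergent solutions exists for the logarithmic potential, or for two phases coupled to the heat equation. In Theorem~\ref{thconv}, the finite rank of the kernel is essential for the proof, and analytic kernels of infinite rank are not covered.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bc} P.\,W.~Bates, A.~Chmaj, An integrodifferential model for phase transitions: stationary solutions in higher space dimensions, J. Statist. Phys. 95 (1999).
\bibitem{brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{ckrs} P.~Colli, P.~Krej\v{c}\'{\i}, E.~Rocca, J.~Sprekels, A nonlocal quasilinear multi-phase system with nonconstant specific heat and heat conductivity, arXiv:1011.4314.
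\bibitem{clr} G.~Comte, J.-M.~Lion, J.-P.~Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000).
\bibitem{dmm} L.~van den Dries, A.~Macintyre, D.~Marker, The elementary theory of restricted analytic fields with exponentiation, Ann. of Math. 140 (1994).
\bibitem{fip} E.~Feireisl, F.~Issard-Roch, H.~Petzeltov\'a, A non-smooth version of the {\L}ojasiewicz--Simon theorem with applications to non-local phase-field systems, J. Differential Equations 199 (2004).
\bibitem{gps} M.~Grasselli, H.~Petzeltov\'a, G.~Schimperna, A nonlocal phase-field system with inertial term, Quart. Appl. Math. 65 (2007).
\bibitem{gs} M.~Grasselli, G.~Schimperna, Nonlocal phase-field systems with general potentials, arXiv:1110.5824.
\bibitem{ghhmv} M.~Grinfeld, G.~Hines, V.~Hutson, K.~Mischaikow, G.\,T.~Vickers, Non-local dispersal, Differential Integral Equations 18 (2005).
\bibitem{hmnw} D.~Hilhorst, H.~Matano, T.\,N.~Nguyen, H.~Weber, On the large time behavior of the solutions of a nonlocal ordinary differential equation with mass conservation, arXiv:1501.05103.
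\bibitem{hirsch} M.\,W.~Hirsch, Stability and convergence in strongly monotone dynamical systems, J. Reine Angew. Math. 383 (1988).
\bibitem{ks1} P.~Krej\v{c}\'{\i}, J.~Sprekels, Nonlocal phase-field models for non-isothermal phase transitions and hysteresis, Adv. Math. Sci. Appl. 14 (2004).
\bibitem{ks2} P.~Krej\v{c}\'{\i}, J.~Sprekels, Long time behavior of a singular phase transition model, Discrete Contin. Dyn. Syst. 15 (2006).
\bibitem{kurdyka} K.~Kurdyka, On gradients of functions definable in o-minimal structures, Ann. Inst. Fourier 48 (1998).
\bibitem{pp} S.~Park, R.\,L.~Pego, Convergence and non-convergence in a nonlocal gradient flow, arXiv:2308.04281.
\bibitem{sz} J.~Sprekels, S.~Zheng, Global existence and asymptotic behaviour for a nonlocal phase-field model for non-isothermal phase transitions, J. Math. Anal. Appl. 279 (2003).
\end{thebibliography}

\end{document}
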